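\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{algorithm}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\B}{\overline{\mathrm B}}
\DeclareMathOperator{\zer}{zer}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Gap}{Gap}

\title{Linesearch-free Forward-Reflected-Backward Splitting for Monotone Inclusions: Sharp Safety Coefficient and Last-Iterate Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forward-reflected-backward (FRB) splitting finds a zero of $F+A$ using one evaluation of $F$ and one resolvent of $A$ per iteration. Ou, Themelis and Latafat recently gave a linesearch-free version for locally Lipschitz $F$. It requires $A$ to be a subdifferential, caps the stepsize at less than $0.245$ times the inverse local Lipschitz estimate, and bounds the residual at the best iterate. We give a linesearch-free version with the same iteration cost that allows any maximally monotone $A$ and any cap $c<1/2$, and whose residual is $O(k^{-1/2})$ at the \emph{last} iterate. The value $1/2$ is the exact threshold for FRB even with a constant stepsize and a known Lipschitz modulus. The main tool is a stability estimate for the residual, obtained by comparing the iterates with their exponential moving average. It also yields a last-iterate rate for the original FRB method over its whole stepsize range. Finally, we enlarge the stepsize range for every constant reflection coefficient $\alpha>1/2$ when $A$ is a subdifferential, and determine it exactly when $A=0$.
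\end{abstract}

\section{Introduction}
We study the inclusion
\begin{equation}\label{P}
0\in T(x):=F(x)+A(x)
\end{equation}
under the following standing assumptions:
\begin{itemize}
\item[\textsc{a1}] $F:\R^n\to\R^n$ is monotone and locally Lipschitz continuous;
\item[\textsc{a2}] $A:\R^n\rightrightarrows\R^n$ is maximally monotone;
\item[\textsc{a3}] $\zer T\ne\emptyset$.
\end{itemize}
Mixed variational inequalities are the special case $A=\partial g$, with $g$ proper, convex and lower semicontinuous. This is the setting of Ou, Themelis and Latafat \cite{OTL}, whose results are our starting point.

\subsection{Constant stepsize}
Suppose that $F$ is $L$-Lipschitz, and consider
\begin{equation}\label{FRBa}\tag{FRB$_\alpha$}
x^{k+1}=J_{\gamma A}\bigl(x^k-\gamma[(1+\alpha)F(x^k)-\alpha F(x^{k-1})]\bigr),\qquad x^{-1}=x^0 .
\end{equation}
For $\alpha=1$ this is the FRB method of Malitsky and Tam \cite{MT}, which converges when $\gamma L<1/2$. Shehu \cite{Sh1} showed that it can fail as soon as $\gamma L\ge1/2$. For $A=\partial g$, convergence for every $\alpha>1/2$ is proved in \cite[Thm.~2.2]{OTL} under the condition
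\begin{equation}\label{cOTL}
\gamma L<c(\alpha):=\frac{2\alpha-1}{\alpha|2-\alpha|+\sqrt{\alpha^2(2-\alpha)^2+2(2\alpha-1)(2\alpha+1)^2}},
\end{equation}
together with the best-iterate rate $\min_{j\le k}\dist(0,T(x^j))=O(k^{-1/2})$.

Last-iterate rates of this order are known for the extragradient and Popov methods on variational inequalities \cite{GLG,COZ}, and for extragradient-type methods with $3$-cyclically monotone $A$ \cite{TN}. Anchoring leads to different methods, which attain $O(1/k)$ when $L$ is known \cite{YR,Li}. We are not aware of a last-iterate rate for FRB itself under \textsc{a2}. Theorem~\ref{thm:const} provides one for all $\gamma L<1/2$. Theorem~\ref{thm:alpha} enlarges the range \eqref{cOTL} for every $\alpha>1/2$.

\subsection{Adaptive stepsize}
Following Malitsky and Mishchenko \cite{MM}, linesearch-free methods replace $L$ by the estimates
\[
L_k:=\frac{\nm{F(x^k)-F(x^{k-1})}}{\nm{x^k-x^{k-1}}}.
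\]
The schemes of \cite[Thm.~2.4]{OTL} impose $\gamma_{k+1}\le c/L_k$, with a \emph{safety coefficient} $c\le1/5$ or, in a refined version, $c<\sqrt6/10\approx0.245$. Their analysis uses the values of $g$.

The adaptive golden ratio method \cite{Ma} (see also \cite{STV}) is likewise formulated for variational inequalities. The adaptive reflected gradient method of \cite{Sh2} treats globally Lipschitz variational inequalities. Shen and K{\i}l{\i}n\c{c}-Karzan \cite{SK} obtain last-iterate rates for adaptive extragradient methods on variational inequalities, but use backtracking when $F$ is only locally Lipschitz. FRB with backtracking goes back to \cite{MT}.

We work with the iteration
\begin{subequations}\label{it}
\begin{align}
x^{k+1}&=J_{\gamma_{k+1}A}\bigl(x^k-\gamma_{k+1}F(x^k)-b^k\bigr),\qquad b^k=\beta_k\bigl(F(x^k)-F(x^{k-1})\bigr),\\
t^{k+1}&=\frac{x^k-b^k-x^{k+1}}{\gamma_{k+1}}+F(x^{k+1})-F(x^k)\ \in\ T(x^{k+1}),
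\end{align}
\end{subequations}
where $b^0=0$. The choice $\beta_k=\gamma_k$ is FRB with variable stepsizes. Without a linesearch, one learns only after the step whether $\gamma_kL_k\le c$. If this fails, we keep $x^k$ and \emph{clip} the reflection, taking $\beta_k=c/L_k$. Clipping causes an error proportional to the length of the step. We control these errors by bounding $\gamma_{k+1}\nm{t^k}$ by an explicit radius.

The main result, Theorem~\ref{thm:ada}, improves on \cite[Thm.~2.4]{OTL} in three ways: $A$ is any maximally monotone operator, $c$ is any number below $1/2$, and the residual rate holds at the last iterate. The average stepsize is asymptotically at least $c$ divided by the local Lipschitz modulus at the limit point. Remark~\ref{rem:scope} describes the price of these gains. The results are stated in Section~\ref{sec:alg} and proved in Section~\ref{sec:conv} and the appendix.

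\subsection{Notation}
We write $J_{\gamma A}=(\mathrm{id}+\gamma A)^{-1}$, $F^k=F(x^k)$, $\Delta_x^k=x^k-x^{k-1}$ and $\Delta_F^k=F^k-F^{k-1}$. We use the conventions $0/0=0$ and $c/0=\infty$. The closed ball of center $x$ and radius $\sigma$ is $\B(x,\sigma)$. For $s>0$, $\lfloor s\rfloor_2$ is the largest number $2^i\le s$ with $i\in\mathbb Z$. The restricted gap is
\[
\Gap_{x^\star,\sigma}(y):=\sup\{\ip{u}{y-x}: x\in\B(x^\star,\sigma),\ u\in T(x)\}.
\]

\section{Proposed algorithms}\label{sec:alg}
\subsection{The globally Lipschitz case}
For $\ell\in(0,1/2)$, let
\[
\lambda(\ell):=\frac{16\ell}{1-4\ell^2}.
\]

\begin{theorem}[last iterate of FRB]\label{thm:const}
Let $F$ be $L$-Lipschitz and $\ell=\gamma L\in(0,1/2)$. Consider \eqref{FRBa} with $\alpha=1$, that is, \eqref{it} with $\gamma_k=\beta_k=\gamma$. Then, for all $k\ge1$,
\[
\dist(0,T(x^k))\le\nm{t^k}\le\frac{4(1+2\lambda(\ell))^2\,\dist(x^0,\zer T)}{\gamma\sqrt{(1-4\ell^2)\,k}} .
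\]
Moreover, $\nm{t^k}=o(k^{-1/2})$.
\end{theorem}

By \cite{Sh1}, this range of $\gamma$ cannot be enlarged. For other reflection coefficients $\alpha>1/2$, set
\[
\bar c(\alpha):=\begin{cases}\frac12\sqrt{(2\alpha-1)(3-2\alpha)}&\text{if }\alpha\le1,\\[2pt]
\frac{2\alpha-1}{2\alpha^2}&\text{if }\alpha\ge1,\end{cases}
\qquad
c^\star(\alpha):=\frac1\alpha\sqrt{\frac{2\alpha-1}{2\alpha+1}} .
\]

\begin{theorem}[general reflection coefficient]\label{thm:alpha}
Let $F$ be $L$-Lipschitz and $\alpha>1/2$. Suppose that either
\begin{itemize}
\item[(i)] $A=\partial g$, $x^0\in\dom g$ and $\gamma L<\bar c(\alpha)$, or
\item[(ii)] $A=0$ and $\gamma L<c^\star(\alpha)$.
\end{itemize}
Then the iterates \eqref{FRBa} converge to a solution, and $\sum_{k\ge1}\dist^2(0,T(x^k))<\infty$.
\end{theorem}

For $A=0$ and $F$ a multiple of the planar rotation by $\pi/2$, the iterates fail to converge when $\gamma L\ge c^\star(\alpha)$ \cite[Ex.~2.1]{OTL}. Thus (ii) is exact. (The value $c^\star(1)=1/\sqrt3$ is known; see, e.g., \cite{Sh2} for affine $F$.) In case (i), the ratio $\bar c/c^\star$ equals $\sqrt{1-1/(4\alpha^2)}$ for $\alpha\ge1$, and $\bar c(\alpha)>c(\alpha)$ for every $\alpha>1/2$. For instance,
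\[
c(2)\approx0.245,\qquad \bar c(2)=0.375,\qquad c^\star(2)\approx0.387.
\]
The exact threshold in case (i) remains open. The next example explains why the adaptive method below is built on $\alpha=1$.

\begin{example}[$\alpha=1$ is necessary under \textsc{a2}]\label{ex}
For every $\alpha\ne1$ and all $\gamma,L>0$, there are skew-symmetric linear maps $F,A$ on $\R^2$, with $\nm F=L$, such that \eqref{FRBa} is unbounded for every $x^0\ne0$.
\end{example}

\subsection{The general case: an adaptive method with clipped reflection}
The method is given in Algorithm~\ref{alg}. The number $N_k$ measures the total amount of clipping so far. The ceiling $\Gamma_k$ grows with time and is lowered only by clipping. The radius $\delta_k$ is at most twice the root mean square of $R,\beta_1\nm{t^1},\dots,\beta_k\nm{t^k}$, where $R>0$ is an arbitrary length scale. An initial pair $(x^0,t^0)$ can be obtained from one resolvent step. No step is ever rejected, and the stepsizes have no prescribed uniform upper bound.

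\begin{algorithm}[t]
\caption{Adaptive FRB with clipped reflection}\label{alg}
\begin{algorithmic}[1]
\Statex Choose $c\in(0,1/2)$, $\gamma_0>0$, $R>0$, $x^0\in\dom A$ and $t^0\in T(x^0)$
\Statex Set $b^0=0$, $L_0=N_0=0$, $S_0=R^2$
\Statex Repeat for $k=0,1,\dots$, stopping if $t^k=0$
\State $\Gamma_k=\gamma_0\exp(k^{1/4}-N_k)$ \ and \ $\delta_k=\min\Bigl\{2\sqrt{\frac{S_k}{k+1}},\ \frac{R}{(5+N_k)^2}\Bigr\}$
\State $\gamma_{k+1}=\min\Bigl\{\frac{c}{L_k},\ \Gamma_k,\ \bigl\lfloor\frac{\delta_k}{\nm{t^k}}\bigr\rfloor_2\Bigr\}$\label{st:gam}
\State Compute $x^{k+1}$ and $t^{k+1}$ by \eqref{it}, and set $\beta_{k+1}=\min\bigl\{\gamma_{k+1},\frac{c}{L_{k+1}}\bigr\}$
\State $N_{k+1}=N_k+1-\frac{\beta_{k+1}}{\gamma_{k+1}}$ \ and \ $S_{k+1}=S_k+\beta_{k+1}^2\nm{t^{k+1}}^2$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[convergence of the adaptive method]\label{thm:ada}
Assume \textsc{a1}--\textsc{a3}, and suppose that Algorithm~\ref{alg} does not stop at a solution. Fix $x^\star\in\zer T$ and put $r=\nm{x^0-x^\star}+3R$. Let $L>0$ be a Lipschitz modulus of $F$ on $\B(x^\star,3r)$, and let
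\[
\gamma_\star=\min\{\gamma_0,\ R/\nm{t^0},\ c/L\}.
\]
Then the iterates remain in $\B(x^\star,\sqrt2r)$ and converge to a solution $x^\infty$. Furthermore:
\begin{itemize}
\item[(i)] $\gamma_k\ge\beta_k\ge10^{-4}\gamma_\star$ for all $k\ge1$.
\item[(ii)] For all $k\ge0$,
\[
\dist(0,T(x^k))\le\nm{t^k}\le\frac{4\cdot10^4\,r}{\gamma_\star\sqrt{(1-4c^2)(k+1)}} .
\]
\item[(iii)] Let $L_\infty=\limsup_kL_k$, which is at most the Lipschitz modulus of $F$ on any neighborhood of $x^\infty$. For every $s<c/L_\infty$ one has $\sum_{k:\beta_k<s}1/k<\infty$. In particular, $\gamma_k\ge\beta_k\ge s$ outside a set of indices of density zero, and
\[
\liminf_{k\to\infty}\frac1k\sum_{j=1}^k\beta_j\ge\frac c{L_\infty}.
\]
\item[(iv)] With $B_k=\sum_{j=1}^k\beta_j$ and $\bar x^k=B_k^{-1}\sum_{j=1}^k\beta_jx^j$,
\[
\Gap_{x^\star,\sigma}(\bar x^k)\le\frac{(r+\sigma)^2}{2B_k}\qquad\text{for all }\sigma>0 .
\]
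If $A=\partial g$, the same bound holds for the gap used in \cite{OTL}, namely the supremum of $g(\bar x^k)-g(x)+\ip{F(x)}{\bar x^k-x}$ over $x\in\dom g\cap\B(x^\star,\sigma)$.
\end{itemize}
\end{theorem}

\begin{remark}[scope]\label{rem:scope}
By (iii), the method asymptotically attains on average any stepsize below $1/(2L_\infty)$. In view of \cite{Sh1}, constant-stepsize FRB cannot do better on this class even when the modulus is known. We make no claim about other stepsize schedules.

The sharp constant is obtained outside a set of density zero, not at every iteration. The constant in (i) has not been optimized and is much smaller than its counterpart in \cite{OTL}. The ceiling $\Gamma_k$ and the radius $\delta_k$ replace the stepsize-ratio bounds used there. We do not know whether the radius can be dispensed with.
\end{remark}

\section{Convergence analysis}\label{sec:conv}
For the iteration \eqref{it}, define
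\[
\tau_k=\frac{\beta_k}{\gamma_k},\quad p^k=x^{k-1}-b^{k-1}-x^k,\quad m_k^2=\nm{p^k}^2+\nm{b^{k-1}}^2,\quad U_k(x)=\nm{x^k-b^k-x}^2+\nm{b^k}^2 .
\]
Then
\begin{equation}\label{basic}
\Delta_x^k=-p^k-b^{k-1},\qquad \gamma_kt^k=p^k+\gamma_k\Delta_F^k,\qquad \beta_kt^k=\tau_kp^k+b^k .
\end{equation}
The first lemma is the descent inequality of \cite{MT}, written in the hybrid proximal extragradient form of \cite{SS}, with an additional term for clipping.

\begin{lemma}[descent]\label{lem:desc}
Let $k\ge1$, $0<\beta_k\le\gamma_k$ and $\beta_kL_k\le c<1/2$. Then $\nm{b^k}\le m_k/\sqrt2$ and $\beta_k\nm{t^k}\le\sqrt3\,m_k$. Moreover, for all $x\in\R^n$,
\begin{equation}\label{desc}
U_k(x)\le U_{k-1}(x)-(1-4c^2)m_k^2-2\beta_k\ip{t^k}{x^k-x}+2(1-\tau_k)\nm{p^k}\nm{x^k-x}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{basic}, $\nm{b^k}^2\le c^2\nm{\Delta_x^k}^2\le2c^2m_k^2$ and $\beta_k\nm{t^k}\le\nm{p^k}+\nm{b^k}$. This gives the first two bounds. Since $x^{k-1}-b^{k-1}=x^k+p^k$, expanding the squares yields
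\[
U_k(x)-U_{k-1}(x)=-m_k^2+2\nm{b^k}^2-2\ip{p^k+b^k}{x^k-x}.
\]
Now substitute $p^k+b^k=\beta_kt^k+(1-\tau_k)p^k$.
\end{proof}

\subsection{A general stability estimate for the residual}
We show that, at constant stepsize, the residual never exceeds a fixed multiple of its initial size. The deviations of the iterates from a moving average satisfy almost the same recursion as the iterates themselves, so one can try to repeat the proof of Lemma~\ref{lem:desc} for them. The obstacle is that an average of values of $F$ is not a value of $F$.

The next lemma bounds this discrepancy by a quantity that monotonicity supplies with the favorable sign. It combines the transportation formula for enlargements \cite{BSS} with an estimate of Monteiro and Svaiter \cite{MS}. We include the proof because we need a local version.

\begin{lemma}[averaging]\label{lem:avg}
Let $F$ be $L$-Lipschitz on $\B(x^\star,2\sigma)$. Consider finitely many points $w_i\in\B(x^\star,\sigma)$ and weights $\pi_i\ge0$ with sum $1$. Put
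\[
\bar w=\sum\pi_iw_i,\qquad \bar F=\sum\pi_iF(w_i),\qquad \epsilon=\sum\pi_i\ip{F(w_i)-\bar F}{w_i-\bar w}.
\]
Then $\nm{\bar F-F(\bar w)}^2\le4L\epsilon$.
\end{lemma}
\begin{proof}
Let $e=\bar F-F(\bar w)$ and $w=\bar w+e/(2L)$. As $\nm e\le2L\sigma$, we have $w\in\B(x^\star,2\sigma)$ and $\nm{F(w)-F(\bar w)}\le\nm e/2$. By monotonicity,
\[
0\le\sum\pi_i\ip{F(w_i)-F(w)}{w_i-w}=\epsilon-\tfrac1{2L}\ip{e+F(\bar w)-F(w)}{e}\le\epsilon-\tfrac1{4L}\nm e^2.\qedhere
\]
\end{proof}

\begin{lemma}[residual stability]\label{lem:stab}
Consider \eqref{it} and indices $j\le k$ such that $t^j\in T(x^j)$ and $\gamma_i=\beta_i=\gamma$ for $j<i\le k$. Suppose that $x^j,\dots,x^k\in\B(x^\star,\sigma)$, that $F$ is $L$-Lipschitz on $\B(x^\star,2\sigma)$, and that $\ell=\gamma L\in(0,1/2)$. Then, with $\lambda=\lambda(\ell)$,
\[
\gamma\nm{t^k}\le(1+2\lambda)\bigl[(\sqrt2+2\lambda)\,\gamma\nm{t^j}+2\nm{b^j}\bigr].
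\]
\end{lemma}
\begin{proof}
The case $k=j$ is trivial. After scaling $F$ and $A$ and shifting indices, we may assume $\gamma=1$ and $j=0$, with $b^0$ now arbitrary. For $1\le i\le k$,
\[
b^i=\Delta_F^i,\qquad \Delta_x^i+t^i=b^i-b^{i-1}.
\]
Put $\Theta=1-4\ell^2$, $\eta=1/(1+\lambda)$ and $\rho=1-\eta=\lambda\eta$. Define $\bar x^0=x^0$ and $\bar x^i=\rho\bar x^{i-1}+\eta x^i$, and define $\bar F^i$ and $\bar t^i$ in the same way. Set $y^0=v^0=0$ and, for $i\ge1$,
\[
y^i=x^i-\bar x^{i-1},\qquad v^i=F^i-\bar F^{i-1},\qquad s^i=t^i-\bar t^{i-1}.
\]

\emph{The averaged recursion.} For $i\ge0$, let $z^i=-\bar t^i/\eta$ and $e^i=y^i-z^i$. The definitions give
\[
y^i=\rho y^{i-1}+\Delta_x^i,\qquad v^i=\rho v^{i-1}+b^i,\qquad z^i=\rho z^{i-1}-t^i=z^{i-1}-s^i .
\]
Hence $e^0=t^0/\eta$ and $e^i=\rho e^{i-1}+b^i-b^{i-1}$. By induction,
\begin{equation}\label{e}
e^i=v^i-v^{i-1}+\rho^{i-1}h\quad(i\ge1),\qquad h:=\lambda t^0-b^0 .
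\end{equation}
From $z^i=z^{i-1}-s^i$ we obtain
\[
\nm{z^i}^2=\nm{z^{i-1}}^2-2\ip{s^i}{y^i}-\nm{y^i-z^{i-1}}^2+\nm{e^i}^2.
\]
Since $y^i-z^{i-1}=(y^i-y^{i-1})+e^{i-1}$, we have $\nm{y^i-z^{i-1}}^2\ge\frac12\nm{y^i-y^{i-1}}^2-\nm{e^{i-1}}^2$. Thus $H_i:=\nm{z^i}^2+\nm{e^i}^2$ satisfies
\begin{equation}\label{H}
H_i\le H_{i-1}-2\ip{s^i}{y^i}+2\nm{e^i}^2-\tfrac12\nm{y^i-y^{i-1}}^2 .
\end{equation}

\emph{Monotonicity.} Let $\epsilon_i$ be the quantity $\epsilon$ of Lemma~\ref{lem:avg} for the convex combination $\bar x^i$ of $x^0,\dots,x^i$. In general $\epsilon=\frac12\sum_{a,b}\pi_a\pi_b\ip{F(w_a)-F(w_b)}{w_a-w_b}$, so $\epsilon_i\ge0$. Also $\epsilon_0=0$, and the covariance formula for a mixture gives
\[
\epsilon_i=\rho\epsilon_{i-1}+\eta\rho\ip{v^i}{y^i}.
\]
Therefore, for $1\le K\le k$,
\[
\Sigma_K:=\eta\rho\sum_{i=1}^K\ip{v^i}{y^i}=\epsilon_K+\eta\sum_{i<K}\epsilon_i\ge0 .
\]
The same computation applies to the elements $t^i-F^i\in A(x^i)$ and gives $\sum_{i=1}^K\ip{s^i-v^i}{y^i}\ge0$. Consequently,
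\begin{equation}\label{mono}
\sum_{i=1}^K\ip{s^i}{y^i}\ge\frac{\Sigma_K}{\eta\rho}.
\end{equation}

\emph{Lipschitz continuity.} Observe that
\[
\rho(v^i-v^{i-1})=(\rho F^i+\eta\bar F^{i-1})-F^{i-1},\qquad \rho(y^i-y^{i-1})=(\rho x^i+\eta\bar x^{i-1})-x^{i-1}.
\]
The terms in parentheses on the right are convex combinations with the same weights. For these weights, the quantity $\epsilon$ equals $\hat\epsilon_i=\eta\epsilon_{i-1}+\eta\rho\ip{v^i}{y^i}$. Summing gives
\[
\sum_{i=1}^K\hat\epsilon_i=\eta\sum_{i<K}\epsilon_i+\Sigma_K\le2\Sigma_K .
\]
Lemma~\ref{lem:avg} and \eqref{e} show that
\[
\nm{e^i}\le\ell\nm{y^i-y^{i-1}}+\tfrac2\rho\sqrt{\ell\hat\epsilon_i}+\rho^{i-1}\nm h .
\]
For real $a,b$ one has $2(\ell a+b)^2-\frac12a^2\le2b^2/\Theta$. Hence
\begin{equation}\label{lip}
2\nm{e^i}^2-\tfrac12\nm{y^i-y^{i-1}}^2\le\frac{16\ell}{\Theta\rho^2}\hat\epsilon_i+\frac{4\rho^{2i-2}}{\Theta}\nm h^2=\frac{\hat\epsilon_i}{\eta\rho}+\frac{4\rho^{2i-2}}{\Theta}\nm h^2 .
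\end{equation}

\emph{Conclusion.} Sum \eqref{H} and use \eqref{mono} and \eqref{lip}. The terms in $\Sigma_K$ cancel. We have $H_0=2(1+\lambda)^2\nm{t^0}^2$, and both $1/\Theta$ and $1/(1-\rho^2)$ are at most $1+\lambda$. It follows that
\[
H_K\le(1+\lambda)^2\bigl(2\nm{t^0}^2+4\nm h^2\bigr),\qquad 0\le K\le k .
\]
Finally, $t^k=\rho z^{k-1}-z^k$ and $(1+\rho)(1+\lambda)=1+2\lambda$. Thus $\nm{t^k}\le(1+2\lambda)(\sqrt2\nm{t^0}+2\nm h)$, which implies the claim.
\end{proof}

\subsection{Proofs of the main results}
\subsubsection{Proof of Theorem~\ref{thm:const}}
Apply Lemma~\ref{lem:desc} with $c=\ell$, $\tau_k=1$ and $x=x^\star\in\zer T$. Since $\ip{t^k}{x^k-x^\star}\ge0$,
\[
(1-4\ell^2)\sum_{j\ge1}m_j^2\le\nm{x^0-x^\star}^2 .
\]
For $1\le j\le k$, Lemmas~\ref{lem:desc} and~\ref{lem:stab} give
\[
\gamma\nm{t^k}\le(1+2\lambda)\bigl[\sqrt3(\sqrt2+2\lambda)+\sqrt2\bigr]m_j\le4(1+2\lambda)^2m_j .
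\]
Squaring and summing over $1\le j\le k$ proves the stated bound. Summing over $k/2<j\le k$ instead shows that $k\nm{t^k}^2\to0$. \qed

\subsubsection{Proof of Theorem~\ref{thm:ada}}
Write $\Theta=1-4c^2$ and $D=\nm{x^0-x^\star}$.

\paragraph{Summability of the clipping errors.}
Since $S_k$ is nondecreasing and $0\le N_k-N_{k-1}\le1$, we have
\begin{equation}\label{ratio}
\delta_{k-1}\le\tfrac32\delta_k .
\end{equation}
Put $a_k=\gamma_{k+1}\nm{t^k}+\nm{b^k}$. We claim that
\begin{equation}\label{a}
\max\{\nm{\Delta_x^{k+1}},\nm{p^{k+1}}\}\le a_k\le\delta_k+\nm{b^k}\le4\delta_k .
\end{equation}
Let $u=-\gamma_{k+1}t^k-b^k$. Since $x^k=J_{\gamma_{k+1}A}(x^k+\gamma_{k+1}(t^k-F^k))$, firm nonexpansiveness gives $\nm{\Delta_x^{k+1}-u/2}\le\nm u/2$. Thus $\nm{\Delta_x^{k+1}}\le a_k$, and
\[
\nm{p^{k+1}}=\nm{\Delta_x^{k+1}+b^k}\le\nm u/2+\nm{u/2+b^k}\le a_k .
\]
The second inequality in \eqref{a} follows from step~\ref{st:gam}. The third follows by induction from $b^0=0$ and
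\[
\nm{b^k}\le\tfrac12\nm{\Delta_x^k}\le2\delta_{k-1}\le3\delta_k .
\]
Since $1-\tau_k=N_k-N_{k-1}$, we deduce that
\begin{equation}\label{err}
\sum_{k\ge1}(1-\tau_k)\nm{p^k}\le4R\sum_{k\ge1}\frac{N_k-N_{k-1}}{(5+N_{k-1})^2}\le\frac{24R}5\sum_{k\ge1}\Bigl(\frac1{5+N_{k-1}}-\frac1{5+N_k}\Bigr)\le R .
\end{equation}

\paragraph{Boundedness.}
Note that $\nm{x^k-x^\star}^2\le2U_k(x^\star)$. By \eqref{desc} and \eqref{err}, the number $M=\max_{j\le k}\sqrt{U_j(x^\star)}$ satisfies $M^2\le D^2+3RM$. Hence $M\le r$, and all iterates lie in $\B(x^\star,\sqrt2r)$. In particular $L_k\le L$, and Lemma~\ref{lem:stab} is available with $\sigma=\sqrt2r$.

Summing \eqref{desc} once more gives $\Theta\sum_km_k^2\le D^2+3Rr\le r^2$. Therefore
\begin{equation}\label{S}
S_k\le R^2+\frac{3r^2}\Theta\le\frac{4r^2}\Theta,\qquad \gamma_{k+1}\nm{t^k}\le\delta_k\le\frac{4r}{\sqrt{\Theta(k+1)}} .
\end{equation}

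\paragraph{The ceiling.}
Let $\omega_k=\exp(k^{1/4}-(k-1)^{1/4})>1$. Then
\[
\Gamma_k=\omega_ke^{\tau_k-1}\Gamma_{k-1}\ge\omega_k\tau_k\Gamma_{k-1}.
\]
If $\tau_k<1$, then $\tau_k\Gamma_{k-1}\ge\tau_k\gamma_k=c/L_k$. In all cases,
\begin{equation}\label{Gam}
\Gamma_k\ge\omega_k\min\{\Gamma_{k-1},c/L_k\}.
\end{equation}
So the first two terms in step~\ref{st:gam} are always at least $\gamma_\star$. Consequently,
\begin{equation}\label{active}
\gamma_{k+1}<\gamma_\star\quad\Longrightarrow\quad \gamma_{k+1}\text{ is a power of }2\ \text{ and }\ \gamma_{k+1}\nm{t^k}>\delta_k/2 .
\end{equation}

\paragraph{The uniform lower bound.}
By \eqref{basic}, \eqref{ratio} and \eqref{a}, for $k\ge1$,
\[
\nm{t^k}\le(\gamma_k^{-1}+L)\,a_{k-1}\le\frac{12\,\delta_k}{\min\{\gamma_k,\gamma_\star\}} .
\]
Together with $\delta_0=R/25$ and \eqref{active}, this yields
\begin{equation}\label{one}
\gamma_1\ge\gamma_\star/50,\qquad \gamma_{k+1}\ge\min\{\gamma_k,\gamma_\star\}/24\quad(k\ge1).
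\end{equation}
Let $\gamma=\lfloor\gamma_\star/5000\rfloor_2$. Then $\gamma>10^{-4}\gamma_\star$ and $\ell:=\gamma L\le10^{-4}$. We claim that $\gamma_k\ge\gamma$ for all $k\ge1$.

Suppose not. Let $K\ge1$ be the first index with $\gamma_{K+1}<\gamma$, and let $j\in\{1,\dots,K\}$ be the last index with $\gamma_j>\gamma$. Such an index exists because $\gamma_1\ge100\gamma$. Then $\gamma_i=\gamma$ for $j<i\le K$. From \eqref{one} and \eqref{active} we obtain
\[
2\gamma\le\gamma_j\le24\gamma,\qquad j\ge2,\qquad \gamma_{j-1}\le576\gamma .
\]
For $j\le i\le K$ we have $\gamma_i<c/L$, so $\beta_i=\gamma_i$ and $N_i=N_{i-1}$.

We first bound the residual. By \eqref{ratio} and \eqref{a},
\[
\nm{b^{j-1}}\le576\ell\cdot4\delta_{j-2}\le0.35\,\delta_{j-1},\qquad \nm{b^j}\le24\ell\cdot4\delta_{j-1}\le0.01\,\delta_{j-1}.
\]
Hence
\[
2\gamma\nm{t^j}\le\gamma_j\nm{t^j}\le\nm{p^j}+\nm{b^j}\le\delta_{j-1}+\nm{b^{j-1}}+\nm{b^j}\le1.36\,\delta_{j-1}.
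\]
As $\lambda(\ell)\le0.0017$, Lemma~\ref{lem:stab} gives
\begin{equation}\label{small}
\gamma\nm{t^K}\le1.0034\,(1.4177\cdot0.68+0.02)\,\delta_{j-1}<\delta_{j-1}.
\end{equation}

Next we show that $\delta_i\ge\delta_{i-1}$ for $j\le i\le K$. If $\delta_i=R/(5+N_i)^2$, this follows from $N_i=N_{i-1}$. Otherwise $\delta_i^2=4S_i/(i+1)$. Since $\beta_i=\gamma_i\ge\gamma_{i+1}$, implication \eqref{active} gives
\[
S_i-S_{i-1}>\delta_i^2/4=S_i/(i+1).
\]
Thus $\delta_{i-1}^2\le4S_{i-1}/i<\delta_i^2$ in this case.

It follows from \eqref{small} that $\gamma\nm{t^K}\le\delta_K$. Since $\gamma$ is a power of $2$, all three terms defining $\gamma_{K+1}$ are at least $\gamma$, a contradiction. The claim is proved. As $\beta_k\ge\min\{\gamma_k,c/L\}$, it gives (i), and (ii) then follows from \eqref{S}.

\paragraph{Convergence of the iterates.}
We have $t^k\to0$, and the graph of $T$ is closed. So any cluster point $x^\infty$ is a solution. By \eqref{desc}, \eqref{err} and boundedness, $U_k(x^\infty)\le U_{k-1}(x^\infty)+\varepsilon_k$ for a summable sequence $\varepsilon_k\ge0$. Hence $U_k(x^\infty)$ converges. Since $b^k\to0$ and $x^\infty$ is a cluster point, the limit is $0$. Thus $x^k\to x^\infty$.

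\paragraph{The sharp lower bound.}
Fix $0<s<c/L_\infty$. For large $k$ we have $c/L_k\ge s$. By \eqref{Gam} and $\prod_k\omega_k=\infty$, also $\Gamma_k\ge s$ for large $k$. For such $k$, the inequality $\beta_{k+1}<s$ forces the third term in step~\ref{st:gam} to be less than $s$. Hence $s\nm{t^k}>\delta_k/2$.

Since $\Gamma_k\ge\gamma_\star$, we have $N_k\le k^{1/4}+\log(\gamma_0/\gamma_\star)$. As $S_k\ge R^2$, it follows that $\delta_k^2\ge C/(k+1)$ for some $C>0$. On the other hand, $\sum_k\nm{t^k}^2<\infty$ by (i) and \eqref{S}. Therefore $\sum_{k:\beta_k<s}1/k<\infty$. By Kronecker's lemma, the set $\{k:\beta_k<s\}$ has density zero, and (iii) follows.

\paragraph{The ergodic rate.}
For $x\in\B(x^\star,\sigma)$, summing \eqref{desc} and using \eqref{err} gives
\[
2\sum_{j=1}^k\beta_j\ip{t^j}{x^j-x}\le(D+\sigma)^2+2R(\sqrt2r+\sigma)\le(r+\sigma)^2 .
\]
If $u\in T(x)$, then $\ip{t^j}{x^j-x}\ge\ip u{x^j-x}$. If $A=\partial g$, then $\ip{t^j}{x^j-x}\ge g(x^j)-g(x)+\ip{F(x)}{x^j-x}$. Both lower bounds are convex in $x^j$, so Jensen's inequality proves (iv). \qed

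\appendix
\section{Other reflection coefficients}
\subsection{Proof of Theorem~\ref{thm:alpha}}
Scale so that $\gamma=1$, and write $\ell$ for the resulting Lipschitz modulus. In case (ii), take $g=0$. Fix a solution and translate it to the origin. Replacing $F$ by $F-F(0)$ and $g$ by $g-g(0)+\ip{F(0)}{\cdot}$ does not change the iterates. We may therefore assume $F(0)=0$ and $g\ge g(0)=0$.

As in \cite{OTL}, we use the nonnegative quantity $V_k=g(x^k)+\ip{F^k}{x^k}$. We also set
\begin{align*}
P_{k+1}&=g(x^{k+1})-g(x^k)+\ip{F^k}{\Delta_x^{k+1}},\\
G_k&=\tfrac12\nm{x^k}^2+\alpha g(x^k)+\alpha\ip{F^{k-1}}{x^k}=\tfrac12\nm{x^k}^2+\alpha V_k-\alpha\ip{\Delta_F^k}{x^k}.
\end{align*}
The proximal step provides the subgradient $\xi^{k+1}=-\Delta_x^{k+1}-F^k-\alpha\Delta_F^k\in\partial g(x^{k+1})$. Using $g(x^{k+1})+\ip{F^k}{x^{k+1}}=V_k+P_{k+1}$, the inequality $g(x^{k+1})\le\ip{\xi^{k+1}}{x^{k+1}}$ becomes
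\begin{equation}\label{G}
G_{k+1}\le G_k-V_k-Q_k,\qquad Q_k:=\tfrac12\nm{\Delta_x^{k+1}}^2+\alpha\ip{\Delta_F^k}{\Delta_x^{k+1}}+(1-\alpha)P_{k+1}.
\end{equation}
For $k\ge1$, the subgradient inequalities at $x^k$ and at $x^{k+1}$ give
\begin{equation}\label{Pb}
\ip{\Delta_F^k-\alpha\Delta_F^{k-1}-\Delta_x^k}{\Delta_x^{k+1}}\le P_{k+1}\le-\nm{\Delta_x^{k+1}}^2-\alpha\ip{\Delta_F^k}{\Delta_x^{k+1}}.
\end{equation}
Put $\kappa=\alpha-\frac12$. We show in each case that
\begin{equation}\label{goal}
(x^k)\text{ is bounded}\qquad\text{and}\qquad\sum_k\bigl(V_k+\nm{\Delta_x^k}^2\bigr)<\infty .
\end{equation}

\paragraph{Case (i) with $\alpha\ge1$.}
The upper bound in \eqref{Pb} gives $Q_k\ge\kappa\nm{\Delta_x^{k+1}}^2+\alpha^2\ip{\Delta_F^k}{\Delta_x^{k+1}}$. So $E_k=G_k+\frac\kappa2\nm{\Delta_x^k}^2$ satisfies
\[
E_{k+1}\le E_k-V_k-\tfrac12(\kappa-\alpha^2\ell)\bigl(\nm{\Delta_x^k}^2+\nm{\Delta_x^{k+1}}^2\bigr).
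\]
By assumption, $\kappa>\alpha^2\ell\ge\alpha^2\ell^2$. Hence $E_k\ge\frac12\nm{x^k-\alpha\Delta_F^k}^2$, and \eqref{goal} follows.

\paragraph{Case (i) with $\alpha<1$.}
Put $\mu=1-\alpha$, $a=\alpha\mu$ and $q=2\mu-a\ge0$, and fix $K\ge1$. Let $(d_k,f_k)=(\Delta_x^k,\Delta_F^k)$ for $1\le k\le K$, and $(d_k,f_k)=0$ for all other integers $k$. Write $\Sigma_i=\sum_k\ip{d_k}{d_{k+i}}$. The lower bound in \eqref{Pb} gives
\[
\tfrac12\nm{d_1}^2+\sum_{k=1}^{K-1}Q_k\ge\tfrac12\Sigma_0-\mu\Sigma_1+\sum_k\ip{f_k}{d_{k+1}-ad_{k+2}} .
\]
Since $\ip{f_k}{d_k}\ge0$, Young's inequality bounds the last sum from below by
\[
-\sum_k\Bigl(\nm{f_k}^2+\tfrac14\nm{d_{k+1}-ad_{k+2}-qd_k}^2\Bigr)\ge-\ell^2\Sigma_0-\tfrac14(1+4\mu^2)\Sigma_0+\mu\Sigma_1 .
\]
Here we used $\Sigma_2\le\Sigma_0$ and $a+q=2\mu$. As $\frac14-\mu^2=\bar c(\alpha)^2$, summing \eqref{G} yields
\[
G_K+\sum_{k=1}^{K-1}V_k+(\bar c(\alpha)^2-\ell^2)\sum_{k=1}^K\nm{\Delta_x^k}^2\le G_1+\tfrac12\nm{\Delta_x^1}^2 .
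\]
Whenever $\nm{x^K}\ge\nm{x^{K-1}}$, we have $G_K\ge(\frac12-\ell)\nm{x^K}^2$. Since $\ell<\frac12$, the iterates are bounded. Then $G_K$ is bounded below, and \eqref{goal} follows.

\paragraph{Case (ii).}
Now the upper bound in \eqref{Pb} is an equality, and $\Delta_x^{k+1}=-F^k-\alpha\Delta_F^k$. Therefore
\[
Q_k=\kappa\nm{\Delta_x^{k+1}}^2-\tfrac{\alpha^2}2\bigl(\nm{F^k}^2-\nm{F^{k-1}}^2\bigr)-\alpha^2(\alpha+\tfrac12)\nm{\Delta_F^k}^2 .
\]
So $E_k=G_k-\frac{\alpha^2}2\nm{F^{k-1}}^2+\kappa\nm{\Delta_x^k}^2$ satisfies
\[
E_{k+1}\le E_k-V_k-\alpha^2(\alpha+\tfrac12)\bigl(c^\star(\alpha)^2-\ell^2\bigr)\nm{\Delta_x^k}^2 .
\]
Writing $x^k=x^{k-1}+\Delta_x^k$ and minimizing over $\Delta_x^k$ gives
\[
E_k\ge\tfrac{2\alpha-1}{4\alpha}\nm{x^{k-1}}^2+\kappa V_{k-1}-\tfrac{\alpha(2\alpha+1)}4\nm{F^{k-1}}^2\ge\tfrac{\alpha(2\alpha+1)}4\bigl(c^\star(\alpha)^2-\ell^2\bigr)\nm{x^{k-1}}^2 .
\]
This proves \eqref{goal}.

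\paragraph{Conclusion.}
By \eqref{goal}, the residuals $\xi^k+F^k=\Delta_F^k-\alpha\Delta_F^{k-1}-\Delta_x^k\in T(x^k)$ are square summable. Hence all cluster points are solutions. By \eqref{Pb} and \eqref{goal}, $Q_k$ is summable, so \eqref{G} shows that $G_k$ converges. Since $G_k-\frac12\nm{x^k}^2\to0$, the distance from $x^k$ to the chosen solution converges. Choosing that solution to be a cluster point completes the proof. \qed

\paragraph{Comparison with \eqref{cOTL}.}
For $\alpha\le1$,
\[
c(\alpha)\le\frac{\sqrt{2\alpha-1}}{\sqrt2\,(2\alpha+1)}<\tfrac12\sqrt{2\alpha-1}\le\bar c(\alpha).
\]
For $\alpha\ge1$, we have $2(2\alpha-1)(2\alpha+1)^2>8\alpha^3\ge4\alpha^3(\alpha-|2-\alpha|)$. This shows that the denominator in \eqref{cOTL} exceeds $2\alpha^2$, so again $c(\alpha)<\bar c(\alpha)$.

\subsection{Proof of Example~\ref{ex}}
Identify $\R^2$ with $\mathbb C$, and let $\ell=\gamma L$. Take $\gamma F(x)=i\ell x$ and $\gamma A(x)=i(\varepsilon-\ell)x$, with $\varepsilon$ real. The iteration is linear, with characteristic polynomial
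\[
\chi_\varepsilon(z)=(1+i(\varepsilon-\ell))z^2-(1-(1+\alpha)i\ell)z-\alpha i\ell .
\]
We have $\chi_\varepsilon(1)=i\varepsilon$ and $\chi_0'(1)=1+i(\alpha-1)\ell$. For small $\varepsilon$ there is thus a root $z=1-i\varepsilon/\chi_0'(1)+O(\varepsilon^2)$, and
\[
|z|^2=1-\frac{2\varepsilon(\alpha-1)\ell}{1+(\alpha-1)^2\ell^2}+O(\varepsilon^2).
\]
Choose $\varepsilon$ small with $\varepsilon(\alpha-1)<0$, so that $|z|>1$. The other root $z'$ differs from $1$ because $\chi_\varepsilon(1)\ne0$. Hence $x^k-z'x^{k-1}=z^k(1-z')x^0$ is unbounded. \qed

\end{document}
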